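\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\renewcommand{\labelenumi}{(\theenumi)}
\renewcommand{\theenumi}{\roman{enumi}}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{problem}[definition]{Problem}
\newenvironment{proof}{\noindent{\it Proof:} }{\hfill$\Box$\medskip}

\def\K{\mathbb K}
\def\I{\mathbb I}
\def\PP{\mathbb P}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cM{\mathcal M}

\begin{document}

\title{\bf Two commuting families of linear transformations,
each nearest-neighbor with respect to an eigenbasis of the other;
a Leonard theorem in two variables\footnote{
{\bf 2020 Mathematics Subject Classification}. 05E30, 15A21, 33C50, 33D50.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
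\maketitle

\begin{abstract}
Fix an algebraically closed field of characteristic $0$. A rank two
Leonard system of diameter $N$ consists of two planes of commuting linear
transformations. Each plane has an eigenbasis indexed by a triangular grid of
side $N$, and on this basis the other plane acts by symmetric
nearest-neighbor matrices. Iliev and Terwilliger asked for a classification of
these systems, which would be the analog of Leonard's theorem for orthogonal
polynomials in two variables. We give the classification for systems in
general position, provided that $N$ exceeds an absolute constant. General
position is an open condition, and nothing is assumed about the form of the
eigenvalues. We show that the systems correspond to sequences
$(\sigma;\nu_0,\nu_1,\nu_2;\mu_0,\mu_1,\mu_2)$, consisting of a projective
transformation and six points of a line, subject to explicit inequalities and
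taken up to a change of coordinate. The systems therefore form a single
six-parameter family of $q$-Racah type together with its Racah limit. We
display them in closed form. For the associated polynomials we obtain the
difference equations, the seven-term recurrences, and the orthogonality
relation.
\end{abstract}

\section{Introduction}

Leonard's theorem \cite{Leon}, \cite{BanIto} characterizes the $q$-Racah
polynomials and their relatives by duality. Terwilliger \cite{LS99} recast
this theorem as a classification of Leonard systems by parameter arrays, and in
\cite{array} he listed all the arrays along with their polynomials. The theory
has since grown in two directions. In the first, the eigenspaces are allowed to
have dimension greater than one. This leads to the tridiagonal pairs, which
were classified over algebraically closed fields by Ito, Nomura and Terwilliger
\cite{INT}. In the second, each transformation is replaced by a commuting
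family. This leads to polynomials in several variables.

\medskip\noindent
The second direction was formalized by Iliev and Terwilliger \cite{IT}. They
derived the Rahman polynomials from two Cartan subalgebras of
$\mathfrak{sl}_3$, abstracted the result as a Leonard pair of higher rank, and
posed the problem of classifying such pairs \cite[Problem 7.1]{IT}. The problem
became more pressing with the introduction of multivariate $P$- and
$Q$-polynomial association schemes \cite{BCPVZ}, \cite{BKZZ1}. Bannai,
Kurihara, Zhao and Zhu \cite{BKZZ2} obtained examples from the nonbinary
Johnson scheme and from attenuated spaces. Cramp\'e and Zaimi \cite{CZ} studied
the factorized pairs of rank two, which satisfy extra commutation relations and
give polynomials of Tratnik type. Other bispectral families in several
variables appear in \cite{GI}, \cite{BC}. To our knowledge no classification
has been obtained without such extra structure, even in rank two.

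\medskip\noindent
In this paper we classify the rank two systems that are in general position and
have large diameter. The result is Theorem \ref{thm:main}. Section 3 relates the
systems to polynomials, and Section 4 constructs a system from each parameter
array. The main step in the converse is in Section 5. There we pass to leading
forms and use the fact that a grid point has only six neighbors, in order to
show that the resulting operators have first order. The eigenvalues are found
in Section 6 and the matrices in Section 7. Section 8 gives the orthogonality,
recurrences and difference equations. We do not solve the whole problem of
\cite{IT}: the systems in special position are not classified, and our lower
bound on the diameter is not explicit.

\medskip\noindent
Some ingredients come from elsewhere. Rosengren \cite{Ros1} treated
$6j$-symbols by viewing products of shifted factorials as eigenvectors of first
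order difference operators, and the same products occur here as leading forms.
Our eigenvalue grids are generalized principal lattices in the sense of
interpolation theory \cite{CG}. We expect that our polynomials are degenerate
cases of the $6j$-symbols of type $A$ in \cite{Ros2}, so we make no claim that
they are new as special functions.

\medskip\noindent
We now define the objects to be classified. Throughout, $\K$ is an
algebraically closed field of characteristic $0$ and $N\geq 2$ is an integer.
Let $\I$ denote the set of triples $\alpha=(\alpha_0,\alpha_1,\alpha_2)$ of
nonnegative integers with sum $N$, and let $e_0,e_1,e_2$ denote the unit
vectors. Two elements of $\I$ are {\it adjacent}, and form an {\it edge},
whenever their difference is $e_i-e_j$ for some $i\neq j$. The three points
$Ne_l$ are the {\it corners}. For $0\leq l\leq 2$ and $0\leq k\leq N-1$ we call
$\ell_{l,k}=\{\alpha\in\I:\alpha_l=k\}$ a {\it line}. Each edge lies on exactly
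one line.

\begin{definition}\label{def:ls}\rm
A {\it rank two Leonard system of diameter $N$} consists of a vector space $V$
over $\K$, two $2$-dimensional subspaces $H,H^*$ of ${\rm End}(V)$, and two
bases $\{v_\alpha\}_{\alpha\in\I}$, $\{v^*_\alpha\}_{\alpha\in\I}$ of $V$ such
that the following hold.
\begin{enumerate}
\item There are mutually distinct linear functionals $\theta_\alpha$ on $H$
with $Xv_\alpha=\theta_\alpha(X)v_\alpha$ for $X\in H$. There are mutually
distinct linear functionals $\theta^*_\alpha$ on $H^*$ with
$Yv^*_\alpha=\theta^*_\alpha(Y)v^*_\alpha$ for $Y\in H^*$.
\item $H^*v_\alpha$ lies in the span of the $v_\beta$ with $\beta$ equal or
adjacent to $\alpha$, and $Hv^*_\alpha$ lies in the span of the corresponding
$v^*_\beta$.
\item The elements of $H$ and $H^*$ are self-adjoint for some nondegenerate
symmetric bilinear form $\langle\,,\,\rangle$ on $V$.
\end{enumerate}
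An {\it isomorphism} of systems is a linear bijection that respects $H+\K I$,
$H^*+\K I$, and each of the subspaces $\K v_\alpha$, $\K v^*_\alpha$.
\end{definition}

\noindent
Both bases are orthogonal by (i), (iii). To an edge $e=\{\alpha,\beta\}$ we
attach the functional $c_e(Y)=\langle v_\alpha,Yv_\beta\rangle$ on $H^*$ and the
functional $\delta_e=\theta_\alpha-\theta_\beta$ on $H$. Only their directions
matter. Exchanging the roles of $H,H^*$ gives functionals $c^*_e,\delta^*_e$.

\begin{definition}\label{def:gp}\rm
The system is in {\it general position} whenever, for all edges $e,f$ on
distinct lines, each of the four pairs $(c_e,c_f)$, $(\delta_e,\delta_f)$,
$(c^*_e,c^*_f)$, $(\delta^*_e,\delta^*_f)$ is linearly independent.
\end{definition}

\noindent
In general position every $c_e$ is nonzero, so $V$ is irreducible under $H,H^*$,
as is required in \cite{IT}.

\section{Parameter arrays and rank two Leonard systems}

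Let $\sigma$ denote an affine map $t\mapsto qt+h$ of $\K$ with $q\neq0$. We
write $\sigma t$ for the image of $t$, and put $\omega(t)=\sigma t-t$.

\begin{definition}\label{def:pa}\rm
A {\it parameter array of diameter $N$} is a sequence
$(\sigma;\nu_0,\nu_1,\nu_2;\mu_0,\mu_1,\mu_2)$, with $\sigma$ as above and
$\nu_l,\mu_l\in\K$, that satisfies the following conditions. In each of them
$0\leq k\leq N-1$ and $0\leq l,m\leq 2$.
\begin{description}
\item[(PA1)] $\sigma^N$ is not the identity, and the $3N$ scalars
$\sigma^k\nu_l$ are mutually distinct.
\item[(PA2)] The $3N$ scalars $\sigma^{-k}\mu_l$ are mutually distinct.
\item[(PA3)] $\sigma^k\nu_l\neq\mu_m$.
\end{description}
\end{definition}

\noindent
For $\alpha,\beta\in\I$ put $z_l=\sigma^{\alpha_l}\nu_l$,
$w_l=\sigma^{-\beta_l}\mu_l$, and
\[
Q_\alpha(t)=\prod_{l=0}^2(t-z_l),\qquad Q^*_\beta(t)=\prod_{l=0}^2(t-w_l).
\]
Whenever $i,j,k$ appear together below, they are $0,1,2$ in some order. For all
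$x,y$ we have
\begin{equation}\label{eq:basic}
(t-\sigma x)(t-\sigma^{-1}y)-(t-x)(t-y)=-\omega(t)(x-\sigma^{-1}y).
\end{equation}
It follows that the expressions
\begin{equation}\label{eq:X}
X_\alpha(t)=\frac{Q_{Ne_0}(t)-Q_\alpha(t)}{\omega(t)},\qquad
Y_\beta(t)=\frac{Q^*_\beta(t)-Q^*_{Ne_0}(t)}{\omega(t)}
\end{equation}
are polynomials in $t$ of degree at most $1$, and that
\begin{equation}\label{eq:step}
X_{\alpha+e_i-e_j}(t)-X_\alpha(t)=d_{ij}(t-z_k),\qquad
d_{ij}=z_i-\sigma^{-1}z_j .
\end{equation}
Similarly, along an edge on which $\beta_k$ is constant, $Y_\beta(t)$ changes by
a multiple of $t-w_k$. Define
\[
a(t)=(t-\nu_0)(t-\nu_1)(t-\nu_2),\qquad b(t)=(t-\mu_1)(t-\mu_2),\qquad
g(t)=t-\sigma\mu_0 .
\]
For $\alpha\in\I$ with $\alpha_j>0$ define
\begin{equation}\label{eq:C}
C_{ij}(\alpha,t)=-\frac{a(z_j)}{Q'_\alpha(z_j)}\cdot
\frac{g(z_j)\,b(z_i)\,(t-z_k)}{\omega(z_j)\,(z_i-z_k)\,(\sigma z_i-z_j)} .
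\end{equation}
At the corner $\alpha=Ne_j$ the quotient $a(z_j)/Q'_\alpha(z_j)$ is read in its
cancelled form $z_j-\nu_j$. By PA1 no denominator vanishes, and by PA1, PA3 the
coefficient of $t-z_k$ is nonzero.

Let $V$ denote the space of functions $\I\to\K$. Let $X(t)$ denote
multiplication by the function $\alpha\mapsto X_\alpha(t)$, and define
\begin{equation}\label{eq:Y}
(Y(t)f)(\alpha)=\sum_{i\neq j,\ \alpha_j>0}C_{ij}(\alpha,t)
\bigl(f(\alpha+e_i-e_j)-f(\alpha)\bigr).
\end{equation}
Let $H$ (resp. $H^*$) denote the span of the two coefficients of $X(t)$ (resp.
$Y(t)$).

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item For every parameter array, the spaces $H,H^*$ above form a rank two
Leonard system in general position. Here $v_\alpha$ is the characteristic
function of $\alpha$, and $Y(t)v^*_\beta=Y_\beta(t)v^*_\beta$.
\item There is an absolute constant $N_0$ such that every rank two Leonard
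system in general position with diameter $N\geq N_0$ is isomorphic to a system
from {\rm (i)}.
\item For $N\geq N_0$, two parameter arrays give isomorphic systems if and only
if they differ by a projective change of the coordinate $t$.
\end{enumerate}
\end{theorem}

\section{Leonard systems and polynomials}

In this section we fix a system in general position. Let $\cP$ (resp. $\cR$)
denote the symmetric algebra of $H$ (resp. $H^*$). Each is a polynomial ring in
two variables which acts on $V$. We write $\cR_m$ for the forms of degree $m$
and $\cR_{\leq m}$ for the polynomials of degree at most $m$, and similarly for
$\cP$.

Let $e,f$ denote consecutive edges on a line. Their two outer ends have a unique
common neighbor. The corresponding entry of $YY'=Y'Y$ gives
$c_e(Y)c_f(Y')=c_e(Y')c_f(Y)$ for $Y,Y'\in H^*$. Thus the $c_e$ on the line
$\ell_{l,k}$ are proportional. Let $y_l(k)\in H^*$ span their common kernel. By
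general position the $y_l(k)$ are pairwise linearly independent. Define
$x_l(k)\in H$ in the same way from the $c^*_e$. Put
\[
\pi_{m,n}=\prod_{k<m}y_1(k)\prod_{k<n}y_2(k).
\]
We abbreviate $\theta_{m,n}=\theta_{(N-m-n,m,n)}$.

\begin{lemma}\label{lem:lead}
For $m\leq N$ the map $f\mapsto fv_{Ne_0}$ is a bijection from $\cR_{\leq m}$
onto the span of the $v_\alpha$ with $\alpha_1+\alpha_2\leq m$. Under this map
$v_\alpha$ corresponds to a polynomial whose leading form is a multiple of
$\pi_{\alpha_1,\alpha_2}$. Every coordinate of $v_{Ne_0}$ in the basis
$\{v^*_\beta\}$ is nonzero.
\end{lemma}
\begin{proof}
Suppose $\alpha_0>0$. The edge from $\alpha$ to $\alpha+e_2-e_0$ lies on
$\ell_{1,\alpha_1}$, and the edge to $\alpha+e_1-e_0$ does not. Hence
$y_1(\alpha_1)v_\alpha$ is a nonzero multiple of $v_{\alpha+e_1-e_0}$, modulo the
$v_\gamma$ with $\gamma_0\geq\alpha_0$. The same holds with $1,2$ exchanged. The
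first two assertions follow by induction and a dimension count. The last holds
because $\cR v_{Ne_0}=V$.
\end{proof}

\noindent
Identify $V$ with $\cR_{\leq N}$ in this way. Each $X\in H+\K I$ preserves
$\cR_{\leq m}$, and so induces a map $\bar X$ on $\cR_m$. We have
$\bar X\pi_{m,n}=\theta_{m,n}(X)\pi_{m,n}$, where $\theta_\alpha(I)=1$. These
statements, and the two lemmas below, have counterparts for the other corners and
with $H,H^*$ exchanged.

\begin{lemma}\label{lem:tri}
The following hold in degrees at most $N$.
\begin{enumerate}
\item $\bar X$ preserves the multiples of $\pi_{k,0}$.
\item For $1\leq k\leq N-1$ and $k+n\leq N$ there is a nonzero scalar $A$ such that
\[
\bar X\bigl(y_1(k)\pi_{k-1,n}\bigr)\equiv
A\,(\theta_{k,n}-\theta_{k-1,n+1})(X)\,\pi_{k,n}\pmod{y_1(k)}
\]
for all $X$. Moreover $y_1(k)$ does not divide $\pi_{k,n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By a dimension count these multiples are spanned by the $\pi_{m,n}$ with
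$m\geq k$.

\noindent (ii) Write $y_1(k)=Ay_1(k-1)+By_2(n)$, so that $A\neq0$ and
$y_1(k)\pi_{k-1,n}=A\pi_{k,n}+B\pi_{k-1,n+1}$. Now apply
$\bar X-\theta_{k-1,n+1}(X)$.
\end{proof}

\noindent
Call $Z\in{\rm End}(V)$ {\it local} for one of the two bases whenever its
$(\beta,\gamma)$-entry in that basis is zero unless $\beta,\gamma$ are equal or
adjacent.

\begin{lemma}\label{lem:test}
There exist $f_1,\ldots,f_7\in\cR_{\leq6}$ with the following property. If $Z$ is
local for $\{v^*_\beta\}$ and $Zf_iv_{Ne_0}=0$ for $1\leq i\leq 7$, then $Z=0$.
\end{lemma}
\begin{proof}
A polynomial of degree at most $6$ can take arbitrary values at seven distinct
points. So a generic choice of $f_1,\ldots,f_7$ has the property that, for each
$\beta$, their restrictions span the functions on the set of $\theta^*_\gamma$
with $\gamma$ equal or adjacent to $\beta$. By the last assertion of Lemma
\ref{lem:lead}, row $\beta$ of $Z$ is then zero.
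\end{proof}

\section{The Leonard system of a parameter array}

In this section we prove Theorem \ref{thm:main}(i). We use the notation of
Section 2. Here $\cP$ is the polynomial ring in the two coefficients of $X(t)$,
and we regard its elements as functions on $\I$. For fixed $s$ the function
$\alpha\mapsto Q_\alpha(s)$ lies in $\cP_{\leq1}$, by (\ref{eq:X}).

\begin{lemma}\label{lem:interp}
Assume {\rm PA1}. Then the $X_\alpha$ are mutually distinct, and restriction is a
bijection $\cP_{\leq N}\to V$.
\end{lemma}
\begin{proof}
Given $\gamma\in\I$, the function
$\alpha\mapsto\prod_l\prod_{k<\gamma_l}Q_\alpha(\sigma^k\nu_l)$ lies in
$\cP_{\leq N}$. It vanishes at each $\alpha\neq\gamma$, since some
$\alpha_l<\gamma_l$. By PA1 it does not vanish at $\gamma$. Finally
$\dim\cP_{\leq N}=|\I|$.
\end{proof}

\noindent
For later use we allow $g$ in (\ref{eq:C}) to be any polynomial of degree at most
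$1$. We then put
\begin{equation}\label{eq:Ygen}
Y_\beta(t)=\frac{q^{-\beta_0-1}g(\sigma^{\beta_0+1}t)(t-w_1)(t-w_2)
-q^{-N-1}g(\sigma^{N+1}t)\,b(t)}{\omega(t)} ,
\end{equation}
which agrees with (\ref{eq:X}) when $g(t)=t-\sigma\mu_0$. Put
\[
\pi^*_\beta=\prod_{k<\beta_1}X(\sigma^{-k}\mu_1)
\prod_{k<\beta_2}X(\sigma^{-k}\mu_2)\in\cP .
\]

\begin{lemma}\label{lem:symbol}
Assume {\rm PA1}, and let $\mu_1,\mu_2,g$ be arbitrary. For $m\leq N$ the map
$Y(t)$ preserves $\cP_{\leq m}$. The induced map $\bar Y(t)$ on $\cP_m$ satisfies
\[
\bar Y(t)\pi^*_\beta=Y_\beta(t)\pi^*_\beta\qquad(\beta_1+\beta_2=m),
\]
and these are all its eigenvalues, counted with multiplicity. Moreover
$\bar Y(t)$ preserves the multiples of $X(\mu_1)$.
\end{lemma}
\begin{proof}
The assertions are closed conditions on an irreducible space of parameters, so we
may take the parameters to be generic. After translating $t$ and scaling $g$ we
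have $\sigma t=qt$ and $g(t)=t-q\mu_0$. Then $\cP$ is the ring of symmetric
Laurent polynomials on the surface $z_0z_1z_2=q^N\nu_0\nu_1\nu_2$. Formula
(\ref{eq:C}) gives zero when $\alpha_j=0$. Hence $Y(t)$ is the restriction to $\I$
of the operator $\sum_{i\neq j}C_{ij}(T_{ij}-1)$ on this surface, where $T_{ij}$
replaces $z_i,z_j$ by $qz_i,z_j/q$.

Pick $f\in\cP$. Then $T_{ij}f-f$ is divisible by $qz_i-z_j$. So the image of $f$
is symmetric and has at most simple poles, located on the curves $z_i=z_j$. By
symmetry it has no poles, and so it lies in $\cP$.

Let $z_0=r\to\infty$ with $z_1=u$ fixed. Then $X(s)\sim r(s-u)/(q-1)$. So the
degree of an element of $\cP$ is its order of growth in $r$, and its leading form
is recorded by a polynomial $f(u)$. Put $\mu_0'=q^{-N}\mu_0$. The coefficients
$C_{01},C_{21}$ tend to $0$. For the other four, and for $f$ of degree $m$, we find
\[
\begin{array}{c|cccc}
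(i,j)&(0,2)&(2,0)&(1,0)&(1,2)\\ \hline
\lim\,(q-1)C_{ij}&-\mu_0'(t-u)&-b(0)(t-u)/u&t\,b(u)/u&-\mu_0'\,b(u)/u\\
T_{ij}f&q^mf(u)&q^{-m}f(u)&q^{-m}f(qu)&f(qu)
\end{array}
\]
In particular the degree does not increase. For $f=\pi^*_\beta$ we have
$f(qu)/f(u)=q^m(u-w_1)(u-w_2)/b(u)$. Therefore $(q-1)(\bar Y(t)f)/f$ is equal to
\[
\frac{(t-w_0)(u-w_1)(u-w_2)-(t-\mu_0')b(u)}{u}
-(t-u)\Bigl(w_0-\mu_0'+\frac{w_1w_2-b(0)}{u}\Bigr).
\]
The coefficient of $u$ is zero. So is that of $u^{-1}$, because
$w_0w_1w_2=\mu_0'b(0)$. Setting $u=t$ we obtain $(q-1)Y_\beta(t)$. The generic
eigenvalues are distinct, so the $\pi^*_\beta$ form a basis of $\cP_m$. Those with
$\beta_1\geq1$ span the multiples of $X(\mu_1)$.
\end{proof}

\noindent
For the rest of this section fix a parameter array, with $g(t)=t-\sigma\mu_0$.
Define
\begin{equation}\label{eq:weight}
\Omega(\alpha)=(z_0-z_1)(z_0-z_2)(z_1-z_2)\prod_{l=0}^2\prod_{k<\alpha_l}
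\frac{b(\sigma^k\nu_l)\,\omega(\sigma^{k+1}\nu_l)}
{a(\sigma^{k+1}\nu_l)\,g(\sigma^{k+1}\nu_l)} .
\end{equation}
At a corner we make the same cancellation as in (\ref{eq:C}). By PA1, PA3 each
$\Omega(\alpha)$ is defined and nonzero.

\begin{lemma}\label{lem:sym}
\begin{enumerate}
\item $X(t)$ and $Y(t)$ are self-adjoint for the form
$\sum_\alpha\Omega(\alpha)f(\alpha)f'(\alpha)$.
\item Let $Y'(t)$ denote the operator obtained by exchanging $\mu_0,\mu_1$. There
is an invertible diagonal matrix $G$ with $G^{-1}Y(t)G=Y'(t)+Y_{Ne_1}(t)I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Again we may take the parameters generic and $\sigma t=qt$.

\noindent (i) Write an edge as $\{\gamma+e_j,\gamma+e_i\}$ and put
$u_l=\sigma^{\gamma_l}\nu_l$. Up to a factor that depends only on $\gamma$, the
product $\Omega(\gamma+e_j)C_{ij}(\gamma+e_j,t)$ is
${\rm sgn}(i,j,k)\,b(u_i)b(u_j)(t-u_k)/(u_i-u_j)$. This is symmetric in $i,j$.

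\noindent (ii) Take
$G_{\alpha\alpha}=\prod_l\prod_{k<\alpha_l}(\sigma^k\nu_l-\mu_0)/(\sigma^k\nu_l-\mu_1)$.
Then the off-diagonal entries agree. Let $C'_{ij}$ denote the coefficients of
$Y'(t)$. Then
\[
C_{ij}-C'_{ij}=(\mu_0-\mu_1)\,\frac{a(z_j)}{\omega(z_j)Q'_\alpha(z_j)}\cdot
\frac{(z_i-\mu_2)(t-z_k)}{z_i-z_k}.
\]
Summed over $i\neq j$, the last fraction gives $t-\mu_2$. By the residue theorem
the middle fraction sums over $j$ to $(1-q^{-N})/(q-1)$. Hence
$\sum_{i\neq j}(C_{ij}-C'_{ij})=-Y_{Ne_1}(t)$, and the diagonal entries agree.
\end{proof}

\medskip\noindent
{\it Proof of Theorem \ref{thm:main}(i):}
The polynomials $Y_\beta$ are mutually distinct, by Lemma \ref{lem:interp} applied
to $\sigma^{-1}$ and the $\mu_l$. Choose $t$ so that their values are distinct. By
Lemma \ref{lem:symbol}, $Y(t)$ has an eigenbasis $\{v^*_\beta\}$ in which
$v^*_\beta$ has leading form $\pi^*_\beta$. This basis is orthogonal by Lemma
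\ref{lem:sym}(i). So the $v^*_\beta$ with $\beta_1+\beta_2=m$ span the orthogonal
complement of $\cP_{\leq m-1}$ in $\cP_{\leq m}$. This complement is invariant under
every $Y(t')$, which acts on it as $\bar Y(t')$. Hence
$Y(t')v^*_\beta=Y_\beta(t')v^*_\beta$ for all $t'$.

Suppose $\beta_0>0$. Then $w_1\neq w_2$, and
\[
X(s)\pi^*_\beta=\frac{s-w_2}{w_1-w_2}\,\pi^*_{\beta+e_1-e_0}
+\frac{s-w_1}{w_2-w_1}\,\pi^*_{\beta+e_2-e_0}.
\]
So the $v^*_\gamma$ with $\gamma_0<\beta_0$ that occur in $X(s)v^*_\beta$ are those
with $\gamma=\beta+e_i-e_0$, and each has as coefficient a nonzero multiple of
$s-w_k$. By Lemma \ref{lem:sym}(ii) and the symmetry between $\mu_1,\mu_2$, the same
holds with any index $j$ in place of $0$. Every $\gamma\neq\beta$ has
$\gamma_j<\beta_j$ for some $j$. Therefore $X(s)$ is local for $\{v^*_\beta\}$.

We now have a rank two Leonard system. For an edge $e$ on $\ell_{l,k}$, the
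functionals $c_e,\delta_e$ are nonzero multiples of $t-\sigma^k\nu_l$, and
$c^*_e,\delta^*_e$ are nonzero multiples of $t-\sigma^{-k}\mu_l$. General position
follows from PA1, PA2.
\hfill$\Box$

\section{The leading operators have first order}

We return to an arbitrary system in general position and to the notation of
Section 3. We view $\cR$ as the ring of polynomial functions on the dual plane of
$H^*$. A point of the associated projective line is specified by the element of
$H^*$ that vanishes there, so we identify this line with $\PP(H^*)$. For
$F=\sum u_i\otimes u_i'\in\cR\otimes\cR$ and an operator $Z$, write
$F\cdot Z=\sum u_iZu_i'$.

\begin{proposition}\label{prop:first}
There is an absolute constant $N_1$ with the following property. For every system
in general position with $N\geq N_1$, there is a projective transformation $\phi$
of $\PP(H^*)$ such that
\begin{equation}\label{eq:first}
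\bar X\bigl(y\,\phi(y)\,\cR_{m-2}\bigr)\subseteq y\,\cR_{m-1}
\qquad(2\leq m\leq N-2)
\end{equation}
for all $X\in H$ and all nonzero $y\in H^*$.
\end{proposition}
\begin{proof}
Suppose not. Take a sequence of counterexamples with $N\to\infty$, and form their
ultraproduct over a nonprincipal ultrafilter. The ground field is again
algebraically closed of characteristic $0$, and $H,H^*$ are again planes. Let $\cR$
denote the ordinary symmetric algebra of this $H^*$. By Lemma \ref{lem:lead} it
embeds in $V$. The elements of $H+\K I$ act on it without raising degrees, and
Lemma \ref{lem:tri} holds for all ordinary integers $k,n$.

\medskip\noindent{\it Step 1: a curve of degree at most seven.}
Choose $X_0\in H+\K I$ whose $(\beta,\gamma)$-entry in the basis $\{v^*_\beta\}$ is
nonzero whenever $\beta,\gamma$ are equal or adjacent. Let
$\mathcal I=\{F\in\cR\otimes\cR:F\cdot X_0=0\}$. Then $\mathcal I$ consists of the
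$F$ that vanish at $(\theta^*_\beta,\theta^*_\gamma)$ for all such $\beta,\gamma$. So
$\mathcal I$ is an ideal, it is invariant under the exchange of the two factors, and
it annihilates $H+\K I$.

Filter $B=(\cR\otimes\cR)/\mathcal I$ by total degree. By Lemma \ref{lem:test}, the
map $F\mapsto((F\cdot X_0)f_i)_{i=1}^7$ embeds $B$ in $\cR^7$ as a module for the
first factor. It sends $B_{\leq n}$ into $(\cR_{\leq n+6})^7$. Consequently
$\bigoplus_nB_{\leq n}$ is a submodule of a finitely generated module over the
Noetherian ring $\bigoplus_n\cR_{\leq n}$, and
$\dim B_{\leq n}\leq7\binom{n+8}{2}$.

Let $J$ denote the ideal of leading forms of $\mathcal I$, and put
$\bar B=(\cR\otimes\cR)/J$. By the above, $\bar B$ is a finitely generated module of
rank at most $7$ over the first factor. By symmetry the same holds for the second
factor. So $\bar B$ defines a $1$-cycle in $\PP^3$ of degree at most $7$, which avoids
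the centers of the two linear projections $\PP^3\dashrightarrow\PP^1$. Push this
cycle forward to $\PP^1\times\PP^1$. We obtain an effective divisor $D$ of bidegree
$(r,r)$ with $r\leq7$, which is invariant under the exchange
$\Gamma\mapsto\Gamma^t$ of the factors. A curve in $\PP^3$ that avoids both centers has
the same degree under both projections. Hence each component $\Gamma$ of $D$ has a
bidegree of the form $(r_\Gamma,r_\Gamma)$ with $r_\Gamma\geq1$.

\medskip\noindent{\it Step 2: the part of the curve seen by $\bar X$.}
Let $\cM\subseteq{\rm End}(\cR)$ denote the $(\cR\otimes\cR)$-module generated by the
$\bar X$ with $X\in H+\K I$. Taking leading forms in $F\cdot X=0$ shows that $J$
annihilates $\cM$. So $\cM$ defines in the same way an effective divisor $D'$. Each
$Z\in\cM$ gives a map $u\otimes u'\mapsto uZ(u')$ from $\bar B$ to $\cR$. This embeds
$\cM$ in ${\rm Hom}_{\cR}(\bar B,\cR)$, and therefore $D'\leq D$.

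For a nonzero point $p$ of the dual plane, let $W_p$ denote the space of functionals
$f\mapsto(Zf)(p)$ with $Z\in\cM$. It is a module for the second factor $\cR$. By generic
freeness, the following hold for all but finitely many directions $[p]$. The module
$W_p$ is the fiber of $\cM$ at $p$. For each direction $[p']$, the part of $W_p$
supported in the direction $[p']$ has dimension equal to the multiplicity in $D'$ of the
unique component through $([p],[p'])$, and is zero if there is no such component.

Let $p_k$ denote a nonzero point at which $y_1(k)$ vanishes. The directions $[p_k]$ are
distinct. We make three observations about $W_{p_k}$.
\begin{enumerate}
\item[(a)] It is annihilated by the squarefree form $y_1(0)\cdots y_1(k)$, by Lemma
\ref{lem:tri}(i). So it is supported in the directions $[p_0],\ldots,[p_k]$.
\item[(b)] Its part in the direction $[p_k]$ has dimension at least $2$. Indeed the
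functional $f\mapsto\bar X(\pi_{k,0}f)(p_k)$ is annihilated by $y_1(k)$. At
$f=\pi_{0,n}$ it takes the value $\theta_{k,n}(X)\pi_{k,n}(p_k)$. The functionals
$\theta_{k,0},\theta_{k,1}$ are linearly independent on $H+\K I$.
\item[(c)] For $k\geq1$ its part in the direction $[p_{k-1}]$ has dimension at least
$2$. Indeed the functional $f\mapsto\bar X(y_1(k)\pi_{k-1,0}f)(p_k)$ is annihilated by
$y_1(k-1)$. By Lemma \ref{lem:tri}(ii) its value at $\pi_{0,n}$ is a nonzero multiple
of $(\theta_{k,n}-\theta_{k-1,n+1})(X)$. For $n=0,1$ these differences come from edges
on distinct lines, so they are linearly independent.
\end{enumerate}

\noindent{\it Step 3: the count.}
Let $\Gamma$ denote a component of $D'$ other than the diagonal. We claim that
$\Gamma^t$ is not a component of $D'$. For large $k$, (a) shows that $\Gamma$ contains a
point $([p_k],[p_{k'}])$ with $k'<k$. Since $\Gamma$ is finite over the second factor, we
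may assume that $[p_{k'}]$ is not one of the exceptional directions. Now $\Gamma^t$
contains $([p_{k'}],[p_k])$, and the claim follows from (a) applied to $k'$.

Let $m_\Gamma$ denote the multiplicity of $\Gamma$ in $D'$. By (b) the diagonal has
multiplicity at least $2$. Since $D$ is symmetric and $D\geq D'$, the claim gives
\[
7\ \geq\ 2+2\sum_\Gamma m_\Gamma r_\Gamma ,
\]
where the sum is over the components of $D'$ other than the diagonal. By (c) some
$m_\Gamma\geq2$. Hence there is exactly one such component, and it has bidegree $(1,1)$.
It is the graph of a projective transformation $\phi$.

Let $F$ denote the form of bidegree $(2,2)$ that defines the union of this graph and the
diagonal. By (a), $F(p_k,\,\cdot\,)$ annihilates $W_{p_k}$ for all large $k$. So for
$f\in\cR$ the polynomial $(F\cdot\bar X)f$ vanishes in infinitely many directions.
Therefore $F\cdot\bar X=0$ on $\cR$.

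\medskip\noindent{\it Step 4: return to finite diameter.}
Since $\bar B$ is finitely generated over the first factor, there is an integer $m_0$ such
that for each monomial $f\in\cR_{m_0}$ the ideal $J$ contains a homogeneous element
\begin{equation}\label{eq:monic}
1\otimes f-\sum_iu_i\otimes u_i',\qquad\deg u_i'<m_0 .
\end{equation}
Finitely many data of bounded degree are involved here. By the theorem of \L o\'s, one of
the original systems has a projective transformation $\phi$, with associated form $F$,
such that the following hold. The operator $G=F\cdot\bar X$ vanishes on $\cR_m$ for
$m<m_0$ and all $X\in H$. For each $f$ there is an element (\ref{eq:monic}) that is the
leading form of a polynomial annihilating $H$.

Multiply this polynomial by $F$, and apply the resulting relation to
$f'\in\cR_{m-m_0}$. If $m+4\leq N$ we may take leading forms by Lemma \ref{lem:lead}, and
we obtain $G(ff')=\sum_iu_i\,G(u_i'f')$. By induction $G$ vanishes on $\cR_m$ for all
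$m\leq N-4$. Evaluating at a zero of $y$ gives (\ref{eq:first}). This contradicts the
choice of the system.
\end{proof}

\section{The eigenvalues}

For the rest of the proof fix a system in general position with
$N\geq N_0:=\max(N_1,16)$. Let $\phi$ be as in Proposition \ref{prop:first}.

\begin{lemma}\label{lem:orbit}
In $\PP(H^*)$ we have $\phi(y_l(k))=y_l(k-1)$ for $0\leq l\leq2$ and $1\leq k\leq N-3$.
Moreover the same $\phi$ satisfies Proposition \ref{prop:first} at all three corners.
\end{lemma}
\begin{proof}
Consider the linear map that sends $f\in\cR_1$ to $\bar X(y_1(k)\pi_{k-1,0}f)$ modulo
$y_1(k)$. It kills $y_1(k-1)$ by Lemma \ref{lem:tri}(i), and it kills $\phi(y_1(k))$ by
(\ref{eq:first}). By Lemma \ref{lem:tri}(ii) with $n=1$, it is nonzero for some $X$. This
gives the formula for $l=1$, and the case $l=2$ is the same. The transformations obtained
from two different corners agree on at least three points of one family $y_l(k)$, so they
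are equal.
\end{proof}

\noindent
Put $\sigma=\phi^{-1}$. Choose any linear pencil $Y(t)$, with coefficients a basis of
$H^*$, for which $t=\infty$ is a fixed point of $\sigma$. In the coordinate $t$ the map
$\sigma$ is affine. By Lemma \ref{lem:orbit} no $y_l(0)$ is fixed by $\sigma$. So there are
scalars $\nu_l$ for which we may take
\begin{equation}\label{eq:y}
y_l(k)=Y(\sigma^k\nu_l)
\end{equation}
for $0\leq k\leq N-3$. Define $z_l$, $Q_\alpha$, $X_\alpha$ from $\sigma$ and the $\nu_l$ as
in Section 2.

\begin{proposition}\label{prop:eig}
The space $H+\K I$ is spanned by $I$ and the coefficients of the operator $X(t)$ given by
$X(t)v_\alpha=X_\alpha(t)v_\alpha$. Formula {\rm (\ref{eq:y})} holds for all $k\leq N-1$, and
{\rm PA1} holds.
\end{proposition}
\begin{proof}
View a form in $\cR$ as a polynomial in $u$, by sending $Y(s)$ to $s-u$. Fix a generic
scalar $u$ and an integer $m$ with $2\leq m\leq N-2$. By (\ref{eq:first}), the functional
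$f\mapsto(\bar Xf)(u)$ on $\cR_m$ is a linear combination of $f(u)$ and $f(\sigma^{-1}u)$.
For $f=\pi_{\alpha_1,\alpha_2}$ with $\alpha_1+\alpha_2=m$ we have
\[
\frac{f(\sigma^{-1}u)}{f(u)}=q^{-m}\frac{(z_1-u)(z_2-u)}{(\nu_1-u)(\nu_2-u)} .
\]
So on the line $\ell_{0,N-m}$, $\theta_\alpha$ is an affine function of $Q_\alpha(u)$, and
hence of $X_\alpha$. Using all three corners, we find that $\theta_\alpha$ is an affine
function of $X_\alpha$ on each line $\ell_{l,k}$ with $2\leq k\leq N-2$. On such a line the
$X_\alpha$ are collinear by (\ref{eq:step}), and distinct because the $\theta_\alpha$ are.

Consider the three points $(N-5,2,2)+e_l$. Their images under $X$ are not collinear, and
neither are their images under $\theta$. Let $A$ denote the invertible affine map with
$\theta_\alpha=A(X_\alpha)$ at these points. If this equation holds at two points of one of
the above lines, then it holds on the whole line. So it holds on $\ell_{1,2}$ and
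$\ell_{2,2}$. Next it holds on $\ell_{0,k}$ for $2\leq k\leq N-2$ with $k\neq N-4$, since this
line meets $\ell_{1,2}$ and $\ell_{2,2}$ in distinct points. It then holds on $\ell_{1,k}$ and
$\ell_{2,k}$ for $2\leq k\leq N-2$, and finally on $\ell_{0,N-4}$. The only points not covered
are the corners and their neighbors. Thus there is a pencil $X(t)$ in $H+\K I$, whose
coefficients together with $I$ span that space, and whose eigenvalue on $v_\alpha$ is
$X_\alpha(t)$ outside these nine points.

Consider $Z=[X(s),Y(t)]-[X(t),Y(s)]$. It is local for both bases. Its diagonal entries in the
basis $\{v_\alpha\}$ are zero, and its entry on an edge $e$ vanishes for all $s,t$ exactly when
$\delta_e(X(t))$ and $c_e(Y(t))$ are proportional as polynomials in $t$. By (\ref{eq:step}) and
(\ref{eq:y}), row $\alpha$ of $Z$ is zero whenever all $\alpha_l\geq3$. Pick
$f\in\cP_{\leq6}$. By Lemma \ref{lem:lead} we have $Zfv^*_{Ne_0}=f'v^*_{Ne_0}$ for some
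$f'\in\cP_{\leq7}$, and $f'$ vanishes at every $\theta_\alpha$ with all $\alpha_l\geq3$. These
points form a grid of side $N-9\geq7$, to which Lemma \ref{lem:interp} applies with the
$\nu_l$ replaced by $\sigma^3\nu_l$. So $f'=0$. Now $Z=0$ by Lemma \ref{lem:test}.

Hence $\delta_e$ and $c_e$ are proportional on every edge. For $k\leq1$ it follows that the
eigenvalues of $X(t)$ along $\ell_{l,k}$ lie on the same straight line as the corresponding
$X_\alpha(t)$. Each of the nine remaining points lies on two such lines, and these are not
parallel. So $X(t)v_\alpha=X_\alpha(t)v_\alpha$ for all $\alpha$. By (\ref{eq:step}) and the
proportionality, (\ref{eq:y}) holds for all $k\leq N-1$. The scalars $\sigma^k\nu_l$ are
distinct by general position. Finally $\sigma^N$ is not the identity, because
$X_{Ne_0}\neq X_{Ne_1}$.
\end{proof}

\section{The classification}

\noindent{\it Proof of Theorem \ref{thm:main}(ii):}
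We continue with the system of Section 6. Modulo scalars, each $x_l(0)$ is a multiple of
$X(\mu_l)$ for some $\mu_l\in\K\cup\{\infty\}$, and the three $\mu_l$ are distinct. Permute the
coordinates of the index $\beta$ of $v^*_\beta$ so that $\mu_1,\mu_2$ are finite. By Lemma
\ref{lem:sym}(ii) this permutation can be undone at the end.

By Lemma \ref{lem:lead} we may identify $V$ with the functions on $\I$ so that $v^*_{Ne_0}$ is
the constant function $1$. After adding scalars to $Y(t)$ we may assume $Y(t)1=0$. By
Proposition \ref{prop:eig},
\begin{equation}\label{eq:kappa}
(Y(t)f)(\alpha)=\sum_{i\neq j}\kappa_{ij}(\alpha)(t-z_k)
\bigl(f(\alpha+e_i-e_j)-f(\alpha)\bigr),
\end{equation}
where $\kappa_{ij}(\alpha)$ is zero if $\alpha_j=0$ and nonzero otherwise. By Lemma
\ref{lem:lead}, $Y(t)$ preserves each $\cP_{\leq m}$. By (\ref{eq:step}), applying $Y(t)$ to the
function $X(s)$ gives
\begin{equation}\label{eq:K}
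\sum_{k=0}^2K_k(t-z_k)(s-z_k),\qquad K_k=\kappa_{ij}d_{ij}+\kappa_{ji}d_{ji}.
\end{equation}

\medskip\noindent{\it Degree one.}
For $l=1,2$ there is an eigenfunction $P_l=X(\mu_l)+{\rm const}$. Call its eigenvalue
$\eta_l(t)$. Then (\ref{eq:K}) is equal to
\[
\frac{s-\mu_2}{\mu_1-\mu_2}\,\eta_1(t)P_1+\frac{s-\mu_1}{\mu_2-\mu_1}\,\eta_2(t)P_2 .
\]
Since (\ref{eq:K}) is symmetric in $s,t$ and $P_1,P_2$ are linearly independent, $\eta_1(t)$ is a
multiple of $t-\mu_2$ and $\eta_2(t)$ is a multiple of $t-\mu_1$. So there is a polynomial $g$ of
degree at most $1$ with
\[
\eta_1(t)=q^{-N-1}g(\sigma^N\mu_1)(t-\mu_2),\qquad
\eta_2(t)=q^{-N-1}g(\sigma^N\mu_2)(t-\mu_1).
\]
These are the values of (\ref{eq:Ygen}) in degree one. Let $\hat Y(t)$ denote the operator
(\ref{eq:Y}) defined by $\sigma$, the $\nu_l$, $\mu_1$, $\mu_2$ and $g$. We will show that
$Y'(t)=Y(t)-\hat Y(t)$ is zero. It has the form (\ref{eq:kappa}), with coefficients
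$\kappa'_{ij}$ say. By Lemma \ref{lem:symbol} it sends $X(s)$ to a constant function.

At the corner $Ne_j$, this constant is a linear combination of the two polynomials
$(t-\nu_k)(s-\nu_k)$ with $k\neq j$. The three polynomials $(t-\nu_k)(s-\nu_k)$ are linearly
independent. Comparing the three corners we find that the constant is $0$. Away from the corners
the $z_k$ are distinct. So at every point of $\I$,
\begin{equation}\label{eq:Kzero}
\kappa'_{ij}d_{ij}+\kappa'_{ji}d_{ji}=0 .
\end{equation}

We also note that $\mu_1\neq\nu_l$ for each $l$. Otherwise $P_1$ is equal to a constant $c$ on
$\ell_{l,0}$. Evaluate $Y(t)P_1=\eta_1(t)P_1$ at an end $Ne_j$ of this line. Only the edge on
$\ell_{k,0}$ contributes, where $k\neq j,l$. So $c\,\eta_1(t)$ is a nonzero multiple of $t-\nu_k$.
The two ends give two different values of $k$, which is impossible.

\medskip\noindent{\it Degree two.}
Let $\Gamma$ denote the image of the function $X(s)X(s')$ under $Y'(t)$. Its coefficients as a
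polynomial in $t,s,s'$ lie in $\cP_{\leq2}$. By (\ref{eq:Kzero}),
\begin{equation}\label{eq:Gamma}
\Gamma(\alpha)=\sum_{k=0}^2\bigl(\kappa'_{ij}d_{ij}^2+\kappa'_{ji}d_{ji}^2\bigr)
(t-z_k)(s-z_k)(s'-z_k).
\end{equation}
Suppose $\alpha_l=0$ and $k\neq l$. Then at most one edge at $\alpha$ keeps $\alpha_k$ constant,
and its coefficient $\kappa'$ is zero by (\ref{eq:Kzero}). So on $\ell_{l,0}$ the value of
$\Gamma$ is a multiple of $B_l=(t-\nu_l)(s-\nu_l)(s'-\nu_l)$.

Let $L_l\in\cP_{\leq1}$ denote the function $\alpha\mapsto Q_\alpha(\nu_l)$. Its zero set is the
straight line through the $N+1$ points $X_\alpha$ with $\alpha\in\ell_{l,0}$. The three lines
$L_l=0$ form a triangle. On the side $L_l=0$ the quadratic function $\Gamma$ takes values in
$\K B_l$, so it vanishes at the vertices. A quadratic function is determined by its restrictions
to three lines. Hence there are scalars $\gamma_l$ with
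\[
\Gamma=\gamma_0L_1L_2B_0+\gamma_1L_0L_2B_1+\gamma_2L_0L_1B_2 .
\]
The leading form of $L_l$ is $-\omega(\nu_l)X(\nu_l)$. By Lemmas \ref{lem:tri}(i) and
\ref{lem:symbol}, the maps induced by $Y(t)$ and $\hat Y(t)$ on $\cP_2$ preserve the multiples of
$X(\mu_1)$. Set $s=\mu_1$ and reduce the quadratic part of $\Gamma$ modulo $X(\mu_1)$. This gives
\[
a(\mu_1)\sum_{l=0}^2\frac{\gamma_l}{\omega(\nu_l)}(t-\nu_l)(s'-\nu_l)=0 .
\]
We saw that $a(\mu_1)\neq0$. So all $\gamma_l=0$ and $\Gamma=0$.

If only one of the edges belonging to $\kappa'_{ij},\kappa'_{ji}$ exists, then its coefficient is
zero by (\ref{eq:Kzero}). If both exist then $\alpha$ is not a corner, and $d_{ij},d_{ji}$ are
distinct and nonzero because the $X_\alpha$ are distinct. Then both coefficients are zero by
(\ref{eq:Kzero}), (\ref{eq:Gamma}). We conclude that $Y(t)=\hat Y(t)$.

\medskip\noindent{\it The remaining conditions.}
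On $\cP_m$ the maps $\bar Y(t)$ have simple joint spectrum. So by Lemmas \ref{lem:lead} and
\ref{lem:symbol}, the $m+1$ forms $\pi^*_\beta$ coincide, up to scalars and order, with the forms
$\prod_{k<\beta_1}x_1(k)\prod_{k<\beta_2}x_2(k)$. We show by induction on $m$ that the order is the
same. This is clear for $m\leq1$. For $m\geq2$ the induction hypothesis matches the forms with
$\beta_1,\beta_2<m$. Of the two remaining products of the $x_l(k)$, only the one with $\beta_1=m$
is divisible by $x_1(0)$. This completes the induction. Therefore
$Y(t)v^*_\beta=Y_\beta(t)v^*_\beta$ with $Y_\beta$ as in (\ref{eq:Ygen}).

If $g$ were constant, then by (\ref{eq:basic}) and (\ref{eq:Ygen}) the $\delta^*_e$ on all the
lines $\ell_{0,k}$ would be proportional, contrary to general position. So after scaling $Y(t)$ we
have $g(t)=t-\sigma\mu_0$, where $\mu_0$ now denotes the scalar defined by this equation. For $e$ on
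$\ell_{l,k}$, the functional $\delta^*_e$ is a multiple of $t-\sigma^{-k}\mu_l$. So PA2 follows from
general position. Finally PA3 holds because the $\kappa_{ij}(\alpha)$ with $\alpha_j>0$ are nonzero.
\hfill$\Box$

\medskip\noindent{\it Proof of Theorem \ref{thm:main}(iii):}
The array can be read off on $\PP(H^*)$. The point $\sigma^k\nu_l$ is the kernel of $c_e$ for $e$ on
$\ell_{l,k}$, and the point $\mu_l$ is the kernel of $\delta^*_e$ for $e$ on $\ell_{l,0}$. So
isomorphic systems have projectively equivalent arrays. Conversely, the proof of (ii) applies in
every coordinate in which $\sigma$ is affine. It shows that the system is isomorphic to the one
defined by the array written in that coordinate.
\hfill$\Box$

\section{The orthogonality, recurrences and difference equations in terms of the parameter array}

Fix a parameter array of diameter $N\geq N_0$. By Lemma \ref{lem:lead} we may scale $v^*_\beta$ to
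take the value $1$ at $Ne_0$. Call the resulting function $f_\beta$. It is a polynomial of total
degree $\beta_1+\beta_2$ in the two coefficients of $X_\alpha(t)$. The sequence
$(\sigma^{-1};\mu_0,\mu_1,\mu_2;\nu_0,\nu_1,\nu_2)$ is again a parameter array. Let $C^*_{ij}$,
$\Omega^*$, $f^*_\alpha$ denote the objects attached to it. Put
$k_\alpha=\Omega(\alpha)/\Omega(Ne_0)$ and $k^*_\beta=\Omega^*(\beta)/\Omega^*(Ne_0)$.

\begin{corollary}
For $\alpha,\beta,\gamma\in\I$ we have $f_\beta(\alpha)=f^*_\alpha(\beta)$, and
\begin{align*}
Y_\beta(t)f_\beta(\alpha)&=\sum_{i\neq j,\ \alpha_j>0}C_{ij}(\alpha,t)
\bigl(f_\beta(\alpha+e_i-e_j)-f_\beta(\alpha)\bigr),\\
qX_\alpha(t)f_\beta(\alpha)&=\sum_{i\neq j,\ \beta_j>0}C^*_{ij}(\beta,t)
\bigl(f_{\beta+e_i-e_j}(\alpha)-f_\beta(\alpha)\bigr),\\
\sum_{\alpha\in\I}k_\alpha f_\beta(\alpha)f_\gamma(\alpha)&=
\frac{\delta_{\beta\gamma}}{k^*_\beta}\sum_{\alpha\in\I}k_\alpha .
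\end{align*}
\end{corollary}
\begin{proof}
Exchange $H,H^*$ and apply Theorem \ref{thm:main}(ii), using the coordinate given by $X(t)$. By the
last paragraph of Section 4 and the proof of Theorem \ref{thm:main}(iii), the resulting array is the
one displayed above. Scale both bases to be orthonormal. Put
$P_{\alpha\beta}=\langle v_\alpha,v^*_\beta\rangle$, and write $o=Ne_0$. Then
\[
f_\beta(\alpha)=\frac{P_{\alpha\beta}P_{oo}}{P_{\alpha o}P_{o\beta}},\qquad
k_\alpha=\frac{P_{\alpha o}^2}{P_{oo}^2},\qquad k^*_\beta=\frac{P_{o\beta}^2}{P_{oo}^2}.
\]
The last two equations hold because the symmetrizing weight of $Y(t)$ is unique up to a scalar. The
first is symmetric in the two bases, which gives the duality. The difference equation is
(\ref{eq:Y}). The recurrence is the difference equation of the dual array, since
$\sigma^{-1}t-t=-\omega(t)/q$. The orthogonality relation expresses $P^tP=I$.
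\end{proof}

\section{Remarks}

By Theorem \ref{thm:main}(iii) the systems depend on $3+6-3=6$ parameters. We may normalize so that
$\sigma t=qt$ (the $q$-Racah type) or $\sigma t=t+1$ (the Racah type). The value $q=-1$ is ruled out
by PA1. So in general position and for large diameter, the Bannai/Ito family in the list of
\cite{array} has no counterpart of rank two.

\medskip\noindent
The systems that come from $\mathfrak{sl}_3$ in \cite{IT} are not in general position, because there
the direction of $c_e$ depends only on the direction of the edge $e$. Systems of this kind lie on the
boundary of our family. Indeed, take $\sigma t=t+h$ and let $h\to0$. Then $X_\alpha(t)$ becomes an
affine function of $\alpha$, and
\[
C_{ij}(\alpha,t)\ \longrightarrow\ -\alpha_j\,\frac{(\nu_j-\mu_0)\,b(\nu_i)\,(t-\nu_k)}{a'(\nu_i)} .
\]
The limiting operators come from the action of $\mathfrak{gl}_3$ on the $N$th symmetric power of
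$\K^3$. The factorized pairs of \cite{CZ} are also in special position. In general position no
nonzero element of $H$ commutes with a nonzero element of $H^*$, since the entries of the commutator
are multiples of $\delta_e(X)c_e(Y)$.

\section{Open problems}

\begin{problem}
Find the least possible value of $N_0$ in Theorem \ref{thm:main}.
\end{problem}

\begin{problem}
Determine which rank two Leonard systems in special position are limits of the systems in Theorem
\ref{thm:main}, and classify the others.
\end{problem}

\begin{problem}
Extend Theorem \ref{thm:main} to grids that are simplices of dimension at least $3$. The count in Step
3 of Proposition \ref{prop:first} is the main point that needs a replacement.
\end{problem}

\end{document}
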